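\documentclass[reqno,11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{Proposition}{Proposition}[section]
\newtheorem{Definition}[Proposition]{Definition}
\newtheorem{Lemma}[Proposition]{Lemma}
\newtheorem{Theorem}[Proposition]{Theorem}
\newtheorem{Corollary}[Proposition]{Corollary}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\Ksm}{\mathcal{K}^{sm}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\eps}{\epsilon}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\kl}{Kl}
\DeclareMathOperator{\Val}{Val}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Sym}{Sym}
\newcommand{\valun}{\Val^{U(n)}}

\title{Alexandrov--Fenchel inequalities in hermitian integral geometry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

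\begin{abstract}
We prove the Alexandrov--Fenchel inequality, in every degree, for the mean volume of the projections of a convex body in $\C^n$ onto isotropic, Lagrangian or coisotropic subspaces. More generally, it holds on a full-dimensional cone of unitary-invariant valuations, described by finitely many explicit inequalities among the coefficients in the basis of hermitian intrinsic volumes. Results of this kind were previously known in degrees $2$ and $3$. We settle the case of equality for smooth reference bodies, and deduce inequalities of Brunn--Minkowski and isoperimetric type.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{General background}
By Kubota's formula, the intrinsic volume $\mu_k$ of a convex body is proportional to the mean volume of its projections onto $k$-dimensional subspaces. The main inequalities among the intrinsic volumes come from the theorem of Alexandrov and Fenchel (cf. \cite{schneider}), by which the polarization of $\mu=\mu_k$ satisfies
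\begin{equation}\label{af}
\mu(K_1,K_2,K_3,\dots,K_k)^2\ge \mu(K_1,K_1,K_3,\dots,K_k)\,\mu(K_2,K_2,K_3,\dots,K_k).
\end{equation}
Every continuous translation-invariant valuation of degree $k$ has a polarization, so \eqref{af} makes sense for all of them. The inequality is not linear in $\mu$. It holds for the volume of each single projection, but an average over part of the Grassmannian may well violate it.

The most natural averages of this sort occur in $\C^n$. Alesker \cite{alesker} determined the space $\valun_k$ of unitary-invariant valuations of degree $k$. Bernig and Fu \cite{bf} introduced its basis of hermitian intrinsic volumes $\mu_{k,q}$ and the dual basis of {\bf hermitian quermassintegrals}
$$
\nu_{k,q}(K)=\int_{\Gr_{k,q}}\vol_k(\pi_EK)\,dE,\qquad \max(0,k-n)\le q\le \tfrac k2 .
$$
Here $\Gr_{k,q}$ is the $U(n)$-orbit of $E^{k,q}=\C^q\oplus\R^{k-2q}$, with its invariant probability measure. They also described the monotone cone of $\valun_k$ by linear inequalities. Their idea was to read monotonicity off the first variation, which at each point of the sphere is a valuation with constant coefficients, and to test the sign of the latter on the finitely many planes $E^{k-1,q}$.

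Which unitary-invariant valuations satisfy \eqref{af} was first investigated by Abardia and Wannerer \cite{aw}. They proved the inequality on explicit cones in $\valun_2$ and $\valun_3$, and found that it fails for $\nu_{2,1}$. In those degrees the first variation is at most quadratic in the Hessian of the support function, so that only one quadratic form has to be examined. In higher degrees there is one such form for every choice of $k-3$ positive definite matrices, and the problem has remained open: to our knowledge, \eqref{af} was known for no element of $\valun_k$, $k\ge4$, apart from the multiples of $\mu_k$. The recent extensions of the Alexandrov--Fenchel inequality, through the Hodge--Riemann relations \cite{kw,bkw} or dually Lorentzian polynomials \cite{rsw}, concern mixed volumes with fixed reference bodies and special combinations of them. They do not apply to averages over orbits of subspaces.

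\subsection{Results of this paper}
We show that the reduction used by Bernig and Fu for the sign of the first variation also controls its signature. This has the following consequences.

\begin{enumerate}
\item {\bf Isotropic and coisotropic projections.} Put $\nu_k:=\nu_{k,\max(0,k-n)}$. This is the mean volume of the projections onto isotropic subspaces if $k\le n$, and onto coisotropic subspaces if $k\ge n$. We prove that \emph{$\nu_k$ satisfies \eqref{af} for all $n\ge2$, all $2\le k\le 2n-1$ and all convex bodies} (Theorem \ref{main}). By contrast, the mean volume of the projections onto proper complex subspaces never does (Proposition \ref{complex}).

\item {\bf An explicit cone in every degree.} The monotone cone is defined by the nonnegativity of certain linear forms $b_p,c_p$ in the coefficients of $\mu$. When these are positive, we show that the infinitesimal version of \eqref{af} is \emph{equivalent} to a finite list of inequalities among them, of degree at most three (Theorem \ref{criterion}). These inequalities imply \eqref{af} (Theorem \ref{global}). They hold on a neighborhood of $\mu_k$, and for $k=3$ they reduce to the case treated in \cite{aw}.

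\item {\bf Equality and applications.} For smooth reference bodies, equality in \eqref{af} characterizes homothetic bodies (Theorem \ref{equality}). We obtain Brunn--Minkowski inequalities, a uniqueness theorem of Minkowski type, and the sharp chain
$$
\frac{\nu_1(K)}{\omega_1}\ge\left(\frac{\nu_2(K)}{\omega_2}\right)^{1/2}\ge\dots\ge\left(\frac{\nu_n(K)}{\omega_n}\right)^{1/n},
$$
where $\omega_k$ is the volume of the unit ball of $\R^k$ (Corollaries \ref{bm} and \ref{chain}).
\end{enumerate}

Two general tools are borrowed. One is the characterization of Lorentzian polynomials by Br\"and\'en and Huh \cite{bh}. The other is the passage from a pointwise to a global inequality, which goes back to Alexandrov and is also the route taken in \cite{aw}; we use the Bochner argument of Shenfeld and van Handel \cite{svh}. The new step is the reduction of the pointwise problem to diagonal matrices in section \ref{infinitesimal}.

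Our conditions are sufficient for \eqref{af}, but we do not claim that they are necessary. Nor do we decide \eqref{af} for the quermassintegrals with $\max(0,k-n)<q<\frac k2$.

\section{Valuations and their first variations}

Throughout, $n\ge2$, $2\le k\le 2n-1$ and $N:=2n-k$. We write $J$ for the complex structure of $\C^n$, and $B,S$ for the unit ball and sphere. All valuations are real.

\subsection{Basics}
The {\bf index} of a symmetric bilinear form $\E$ is the largest dimension of a subspace on which it is positive definite. Having index at most one is preserved by pullbacks and by pointwise limits. We use repeatedly the following elementary fact.

\begin{Lemma}\label{cs}
Let $\E$ have index at most one and let $\E(g,g)>0$. Then $\E(f,g)^2\ge\E(f,f)\E(g,g)$ for all $f$. If $\E(f,g)=\E(f,f)=0$, then $f\in\ker\E$.
\end{Lemma}
\begin{proof}
The form is negative semidefinite on the $\E$-orthogonal complement of $g$, and a null vector of a semidefinite form lies in its kernel.
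\end{proof}

Let $\K$ be the space of nonempty compact convex sets in $\C^n$, and $\Ksm$ the dense subspace of bodies with smooth, positively curved boundary. The polarization $\mu(K_1,\dots,K_k)$ of a continuous translation-invariant valuation of degree $k$ is symmetric, continuous and Minkowski linear in each argument \cite[\S6.3]{schneider}. Hence it extends to a multilinear form on the span $\mathcal D\supset C^\infty(S)$ of the support functions $h_K$.

\begin{Definition}
The valuation $\mu$ has the {\bf Alexandrov--Fenchel property} if its polarization is nonnegative on $\K^k$ and the form $\mu(\cdot,\cdot,K_3,\dots,K_k)$ on $\mathcal D$ has index at most one for all $K_3,\dots,K_k\in\K$.
\end{Definition}

This property is closed in $\valun_k$, and it implies \eqref{af}.

Functions on $S$ are extended to $\C^n\setminus\{0\}$ with homogeneity one. The Hessian $D^2f(v)$ annihilates $v\in S$, and we view it as a symmetric endomorphism of
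$$
T:=v^\perp=\R e\oplus W,\qquad e:=Jv,\quad W:=(\C v)^\perp .
$$

The {\bf Klain function} of $\mu\in\valun_k$ is defined by $\mu|_E=\kl_\mu(E)\vol_k$ for $k$-planes $E$. By \cite[\S3.2]{bf}, $\mu$ is determined by the numbers
$$
a_q:=\kl_\mu(E^{k,q}),\qquad \max(0,k-n)\le q\le\tfrac k2,
$$
which are arbitrary; in fact $\mu=\sum a_q\mu_{k,q}$.

\subsection{Minor polynomials}
Let $\Sym U$ be the space of symmetric endomorphisms of a euclidean space $U$, and put $\xi^2:=\xi\otimes\xi$. A {\bf minor polynomial} of degree $d$ is a linear combination $G(X)$ of the $d\times d$ minors of $X\in\Sym U$. Its polarization is $G(X_1,\dots,X_d):=\partial_{t_1}\cdots\partial_{t_d}G(\sum t_iX_i)$, and its Klain function is $\kl_G(F):=G(\pi_F)$, where $\pi_F$ is the projection onto the $d$-plane $F$. By the Cauchy--Binet formula,
\begin{equation}\label{binet}
G(\xi_1^2,\dots,\xi_d^2)=|\xi_1\wedge\dots\wedge\xi_d|^2\,\kl_G(\operatorname{span}(\xi_1,\dots,\xi_d)).
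\end{equation}
The $\xi^2$ span $\Sym U$. Hence $G(\xi_1^2,\dots,\xi_j^2,\,\cdot\,)$ vanishes if the $\xi_i$ are dependent. Otherwise it depends, up to a positive factor, only on their span $F$, and involves only the compressions of the remaining arguments to $F^\perp$. We denote it by $G(F;\,\cdot\,)$ when the $\xi_i$ are orthonormal.

We call $G$ {\bf Lorentzian} if $G(\cdot,\cdot,M_1,\dots,M_{d-2})$ has index at most one for all positive semidefinite $M_i$.

\begin{Lemma}\label{rank one}
Suppose $\kl_G>0$ and $d\ge2$. Let $\mathcal X\subset U$, and let $\mathcal S$ be the span of the $\xi^2$, $\xi\in\mathcal X$. Assume that $G(F;\cdot,\cdot)$ has index at most one on $\mathcal S$ for every $(d-2)$-plane $F$ spanned by elements of $\mathcal X$. Then so has $G(\cdot,\cdot,M_1,\dots,M_{d-2})$, whenever the $M_i$ are nonnegative combinations of the $\xi^2$, $\xi\in\mathcal X$.
\end{Lemma}
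\begin{proof}
We use the following result of Br\"and\'en and Huh \cite[\S2]{bh}. Let $P$ be a multiaffine form of degree $d$ with nonnegative coefficients, whose support is the set of bases of a matroid. If all quadratic forms $\partial_{i_1}\cdots\partial_{i_{d-2}}P$ have index at most one, then so have all $(d-2)$-fold derivatives of $P$ along vectors with nonnegative entries.

Choose finitely many $\xi_i\in\mathcal X$ whose squares span $\mathcal S$ and include those occurring in the $M_j$. Put $P(t):=G(\sum t_i\xi_i^2)$. By \eqref{binet}, the support of $P$ consists of the linearly independent $d$-subsets of the $\xi_i$. So either $P=0$ or the quoted result applies.
\end{proof}

\subsection{The first variation}
Put $A_w:=1+\sqrt{-1}\,wJ$. We write $\det_U$ for the determinant of the compression to a real subspace $U$, and $[\,\cdot\,]_d$ for the part of degree $d$ in a symmetric matrix $X$. Transposition shows that $\det_U(A_w+X)$ is a real, even polynomial in $w$. Let $A_w^0$ be the endomorphism of $T\otimes\C$ that equals $A_w$ on $W$ and vanishes on $e$.

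Given $\mu=\sum a_q\mu_{k,q}$, define
\begin{align*}
b_p&:=(k-2p)a_p-(k-2p-1)a_{p+1},&\max(0,k-n)&\le p\le\tfrac{k-1}2,\\
c_p&:=(2j+1)a_{p+1}-2j\,a_p,&\max(0,k-n-1)&\le p\le\tfrac{k-2}2,
\end{align*}
where $j:=n-k+p+1$. Here and below, a term with coefficient zero is omitted, whether or not it is defined. By \cite[\S4]{bf}, $\mu$ is monotone exactly when all $b_p,c_p\ge0$. We need the first variation behind that theorem in terms of support functions.

\begin{Proposition}\label{variation}
There are linear functionals $\LL_0,\LL_1$ on even polynomials in $w$, with
\begin{equation}\label{values}
\LL_0\,(1-w^2)^{n-k+p}=b_p,\qquad \LL_1\,(1-w^2)^{n-k+p+1}=c_p,
\end{equation}
such that the minor polynomial
\begin{equation}\label{gamma}
\gamma(X):=\LL_0[{\det}_W(A_w+X)]_{k-1}+\LL_1[{\det}_T(A_w^0+X)]_{k-1}
\end{equation}
on $\Sym T$ satisfies, for all $f_1,\dots,f_k\in C^\infty(S)$,
\begin{equation}\label{polar}
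\mu(f_1,\dots,f_k)=\frac1{k!\,\omega_N}\int_Sf_1\,\gamma(D^2f_2,\dots,D^2f_k)\,dv .
\end{equation}
\end{Proposition}
\begin{proof}
Choose a functional $\LL$ with $\LL(1-w^2)^{n-k+q}=a_q$, and put $P(X):=\LL[\det(A_w+X)]_k$ for $X\in\Sym\C^n$. Pull back the volume form by $(x,\xi)\mapsto x+A_w\xi$ and take the real part of the component of bidegree $(k,N)$. This gives an invariant valuation with constant coefficients in the sense of \cite[\S2.7]{bf}. Its Klain function is $\omega_N\det_{E^\perp}A_w$, and its value on $K\in\Ksm$ is $\int_B[\det(A_w+D^2h_K)]_k$. Since $\det_{E^\perp}A_w=(1-w^2)^{n-k+q}$ for $E=E^{k,q}$, we conclude that
$$
\mu(K)=\frac1{N\omega_N}\int_SP(D^2h_K)\,dv .
$$

Let $P'$ be the gradient of $P$ at $D^2h$. As for any combination of minors of a Hessian, $P'$ is divergence free, and it is homogeneous of degree $1-k$. A vector field $Z$ of homogeneity $r$ satisfies $\int_S\operatorname{div}Z=(r+2n-1)\int_S\langle Z,v\rangle$. Taking $Z=P'\nabla f$ and then $Z=fP'x/|x|$, we get
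$$
\int_S\tr(P'D^2f)=N\int_S\langle P'v,\nabla f\rangle=N\int_Sf\,\big((N+2)\langle P'v,v\rangle-\tr P'\big).
$$
Thus \eqref{polar} follows by polarization, with $\gamma:=(N+2)\langle P'v,v\rangle-\tr P'$.

For $X\in\Sym T$ denote the two brackets in \eqref{gamma} by $D_0,D_1$. Expanding in the $(e,e)$ entry gives
$$
\langle P'v,v\rangle=\LL[{\det}_T(A_w+X)]_{k-1}=\LL(D_0+D_1).
$$
Eliminating the row and column of $v$ gives $[\det(A_w+X)]_{k-1}=(1-w^2)D_0+D_1$. Moreover $[\det(t+\sqrt{-1}\,wJ+X)]_{k-1}$ is homogeneous of degree $N+1$ in $(t,w)$, so
$$
\tr P'=\LL\,(N+1-w\partial_w)\big((1-w^2)D_0+D_1\big).
$$
This proves \eqref{gamma} with
$$
\LL_0\varphi=\LL\big((N+2)\varphi-(N+1-w\partial_w)((1-w^2)\varphi)\big),\qquad \LL_1\varphi=\LL(\varphi+w\varphi').
$$
Finally, \eqref{values} follows from $w\partial_w(1-w^2)^j=2j\big((1-w^2)^j-(1-w^2)^{j-1}\big)$.
\end{proof}

Let $F\subset T$ be a $(k-1)$-plane and $U:=F^\perp\cap W$. By \eqref{gamma},
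\begin{equation}\label{klain gamma}
\kl_\gamma(F)=\LL_0\,{\det}_UA_w\ \text{ if }F\subset W,\qquad \kl_\gamma(F)=\LL_1\,{\det}_UA_w\ \text{ if }e\in F.
\end{equation}
In particular $\kl_\gamma(E^{k-1,p})=b_p$ and $\kl_\gamma(\R e\oplus E^{k-2,p})=c_p$, where the planes $E^{\cdot,p}$ are taken in $W$. Also $\gamma$ is invariant under the reflection $e\mapsto-e$. Hence, for $u\in W$ and $Y_i\in\Sym W$,
\begin{equation}\label{reflection}
\gamma\big((e+u)^2,Y_1,\dots,Y_{k-2}\big)=\gamma\big(e^2+u^2,Y_1,\dots,Y_{k-2}\big).
\end{equation}

\subsection{K\"ahler angles}\label{angles}
Let $U\subset W$ be a real subspace. The compression of $J$ to $U$ is skew. So $U$ is an orthogonal sum of planes $U_1,\dots,U_r$, and of a line $U_0$ if $\dim U$ is odd, such that this compression is $\kappa_iJ_i$ on $U_i$ and zero on $U_0$. Here $J_i$ is a rotation by a right angle, and the $\kappa_i\in[0,1]$ are the cosines of Tasaki's K\"ahler angles \cite{tasaki}. If exactly $m$ of them equal $1$, then
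\begin{equation}\label{count}
\dim U-m=\dim_\C(U+JU)\le n-1 .
\end{equation}
We have $\det_UA_w=\prod\delta_i$, where
$$
\delta_i:=1-\kappa_i^2w^2=(1-\kappa_i^2)+\kappa_i^2(1-w^2).
$$
By \eqref{count} this product is a convex combination of the powers $(1-w^2)^t$ with $t$ in
$$
I(D):=\{t\in\mathbb Z:\max(0,D-n+1)\le t\le D/2\},\qquad D=\dim U .
$$
The exponents in \eqref{values} fill out $I(N-1)$ and $I(N)$ respectively. Together with \eqref{klain gamma} and \eqref{reflection}, this gives the following.

\begin{Lemma}\label{positive}
If all $b_p,c_p$ are positive (resp. nonnegative, zero), then so is $\kl_\gamma$. \qed
\end{Lemma}

\section{The infinitesimal inequality}\label{infinitesimal}

In this section $k\ge3$. For an integer $p\ge0$ we abbreviate
$$
s:=k-3-2p,\qquad l:=n-k+p+2 .
$$

\begin{Theorem}\label{criterion}
Suppose that all $b_p,c_p$ are positive. Then $\gamma$ is Lorentzian if and only if the following hold for all $p$:
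\begin{equation}\label{C1}
b_{p+1}\le2b_p\quad\text{and}\quad c_{p+1}\le2c_p,
\end{equation}
whenever both sides are defined;
\begin{equation}\label{C2}
\frac{s-1}s\,b_{p+2}\,c_p^2+\frac{(2l-2)b_p+b_{p+1}}{2l}\,c_{p+1}^2\le2\,b_{p+1}c_p\,c_{p+1},
\end{equation}
whenever $s\ge1$, $l\ge1$; and
\begin{equation}\label{C3}
(s-2)\,c_{p+2}\,(2l\,c_p+c_{p+1})\le(s-1)(2l+2)\,c_{p+1}^2,
\end{equation}
whenever $s\ge3$, $l\ge0$.
\end{Theorem}

\begin{Definition}
$\mathcal C_k\subset\valun_k$ is the closure of the set of valuations with positive $b_p,c_p$ that satisfy \eqref{C1}--\eqref{C3}.
\end{Definition}

For the intrinsic volume $\mu_k$ all $a_q,b_p,c_p$ equal $1$ and all the inequalities are strict. So $\mu_k$ is an interior point of $\mathcal C_k$. For $k=3\le n$, the cone is given by $2(n-2)a_0\le(2n-3)a_1$ and $5a_1\le6a_0$.

We prove the theorem by applying Lemma \ref{rank one} three times, to increasingly large sets of vectors.

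\subsection{Diagonal matrices}
Fix a unitary basis $u_1,\dots,u_{n-1}$ of $W$. The vectors $e,u_i,Ju_i$ are the {\bf coordinate vectors}, and $u_i,Ju_i$ are {\bf mates}.

\begin{Lemma}\label{diagonal}
Conditions \eqref{C1}--\eqref{C3} hold if and only if $\gamma(F;\cdot,\cdot)$ has index at most one on diagonal matrices, for every coordinate plane $F$ of dimension $k-3$.
\end{Lemma}
\begin{proof}
First let $F\subset W$ contain exactly $p$ pairs of mates. The coordinate vectors outside $F$ are $e$, the $s$ vectors whose mates lie in $F$, which we call bound, and $l$ free pairs. On their squares the form has a matrix with zero diagonal. The other entries are values of $\kl_\gamma$:
\begin{itemize}
\item $c_{p+1}$ for $e$ and a bound vector, and $c_p$ for $e$ and a free vector;
\item $b_{p+2}$ for two bound vectors;
\item $b_{p+1}$ for a bound and a free vector, and for two free mates;
\item $b_p$ for any other two free vectors.
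\end{itemize}
The matrix acts by $-b_{p+2}$ on weights with sum zero supported on the bound vectors, and by $-b_{p+1}$ on weights that are opposite on free mates. It acts by $b_{p+1}-2b_p$ on weights with sum zero that are equal on free mates; these occur when $l\ge2$.

The orthogonal complement of these eigenspaces consists of the weights that are constant on each of the three classes. Using the total weights of the classes as coordinates, the form is given there by
$$
\begin{pmatrix}
0&c_{p+1}&c_p\\
c_{p+1}&\frac{s-1}s\,b_{p+2}&b_{p+1}\\
c_p&b_{p+1}&\frac{(2l-2)b_p+b_{p+1}}{2l}
\end{pmatrix},
$$
with the rows and columns of empty classes deleted. A principal $2\times2$ block containing the zero entry has signature $(1,1)$. Thus the index is one if $s=0$ or $l=0$. Otherwise it is one exactly when the determinant is nonnegative, which is \eqref{C2}. The remaining eigenvalues must then be nonpositive, which is the first half of \eqref{C1}.

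If $e\in F$, the same discussion applies with $c$ in place of $b$, with $s-1$ bound vectors and $l+1$ free pairs, and without the first row and column. The resulting $2\times2$ matrix has index one exactly when its determinant is nonpositive. This is automatic if there is just one bound vector, and otherwise is \eqref{C3}. The remaining eigenvalues give the second half of \eqref{C1}.
\end{proof}

This proves the necessity of the conditions. Assume from now on that they hold. By Lemmas \ref{positive} and \ref{rank one},
\begin{equation}\label{diag}
\begin{gathered}
\gamma(\cdot,\cdot,M_1,\dots,M_{k-3})\text{ has index at most one on diagonal matrices}\\
\text{whenever the $M_i$ are nonnegative diagonal matrices.}
\end{gathered}
\end{equation}

\subsection{Block diagonal matrices}
The next lemma removes the restriction on the K\"ahler angles.

\begin{Lemma}\label{block}
Let $F\subset T$ be a $(k-3)$-plane with $F\subset W$ or $e\in F$. Then $\gamma(F;\cdot,\cdot)$ has index at most one on $\R e^2\oplus\Sym W$.
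\end{Lemma}
\begin{proof}
Put $U:=F^\perp\cap W$ and $X=ze^2+Y$. We may assume $Y\in\Sym U$. By \eqref{gamma}, the quadratic form $Q(X):=\frac12\gamma(F;X,X)$ is
$$
Q(X)=\begin{cases}
\LL_0[\det_U(A_w+Y)]_2+z\,\LL_1[\det_U(A_w+Y)]_1,&F\subset W,\\[2pt]
\LL_1[\det_U(A_w+Y)]_2,&e\in F.
\end{cases}
$$
Decompose $U$ as in section \ref{angles}. Write $Y=Y'+Y''$, where the diagonal blocks of $Y'$ are traceless and $Y''$ is a scalar $y_i$ on each $U_i$.

Let $A$ be the compression of $A_w$ to $U$. On $U_i$ we have $A^{-1}=\delta_i^{-1}(1-\sqrt{-1}\,w\kappa_iJ_i)$. Therefore $\tr(A^{-1}Y')=\tr(A^{-1}Y''A^{-1}Y')=0$, and the expansion
$$
\det(A+Y)=\det A\,\Big(1+\tr A^{-1}Y+\tfrac12(\tr A^{-1}Y)^2-\tfrac12\tr(A^{-1}Y)^2+\cdots\Big)
$$
shows that $Q(X)=Q(Y')+Q(ze^2+Y'')$. It suffices to prove that the first summand is nonpositive and that the second has index at most one.

\emph{The traceless part.} For $1\le i<j$, split the block $Y'_{ij}$ into its parts $Y_{ij}^\pm$ with $J_iY_{ij}^\pm=\pm Y_{ij}^\pm J_j$. With Hilbert--Schmidt norms, the same expansion gives
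\begin{align*}
-[\det(A+Y')]_2={}&\sum_{i\ge1}\Big(\tfrac12|Y'_{ii}|^2+|Y'_{i0}|^2\Big)\prod_{h\ne i}\delta_h\\
&+\sum_{1\le i<j}\sum_\pm|Y^\pm_{ij}|^2\,(1\pm\kappa_i\kappa_jw^2)\prod_{h\ne i,j}\delta_h .
\end{align*}
Let $D:=\dim U-2$. This is $N-1$ if $F\subset W$ and $N$ if $e\in F$, so the functional to be applied takes the values $b_p$, resp. $c_p$, on the powers $(1-w^2)^t$, $t\in I(D)$.

The products in the first sum are convex combinations of these powers, and hence are sent to positive numbers. By \eqref{count}, the products in the second sum are convex combinations of powers with both $t,t+1\in I(D)$. The factor $1\pm\kappa_i\kappa_jw^2$ is a convex combination of $1-w^2$ and $2-(1-w^2)$. So each term of the second sum is sent to a nonnegative combination of the numbers $b_{p+1}$ and $2b_p-b_{p+1}$, or of their analogues for $c$. By \eqref{C1}, $Q(Y')\le0$.

\emph{The scalar part.} We have
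\begin{equation}\label{scalar}
\det(A+Y'')=(1+y_0)\prod_{i\ge1}\big((1+y_i)^2-\kappa_i^2w^2\big),
\end{equation}
where the first factor is absent if $\dim U$ is even. On the other hand, on diagonal matrices $\gamma=\LL_0[\Pi]_{k-1}+z\,\LL_1[\Pi]_{k-2}$, where
$$
\Pi=\prod_{a=1}^{n-1}\big((1+x_a)(1+x_a')-w^2\big).
$$
We recover \eqref{scalar} from $\Pi$ by differentiating in nonnegative directions. Allot one index $a$ to each $U_i$ with $\kappa_i=1$, two indices $a,b$ to each $U_i$ with $\kappa_i<1$, and one index to $U_0$. There are enough indices by \eqref{count}. Now proceed as follows.
\begin{itemize}
\item If $\kappa_i=1$, put $x_a=x_a'=y_i$.
\item If $\kappa_i<1$, apply $\partial_{x_b'}\big(\kappa_i^2\partial_{x_b}+(1-\kappa_i^2)\partial_{x_a'}\big)$ and then put $x_a=x_a'=x_b=y_i$. The two factors of $\Pi$ become
$$
\kappa_i^2\big((1+y_i)^2-w^2\big)+(1-\kappa_i^2)(1+y_i)^2=(1+y_i)^2-\kappa_i^2w^2 .
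$$
\item For $U_0$, apply $\partial_{x_a'}$ and put $x_a=y_0$.
\item For each unused index, apply $\partial_{x_a}\partial_{x_a'}$.
\end{itemize}
The result is \eqref{scalar}, and the number of derivatives is $2(n-1)-\dim U=\dim(F\cap W)$. If $e\in F$, apply $\partial_z$ as well. This exhibits $Q(ze^2+Y'')$ as a linear pullback of one of the forms in \eqref{diag}.
\end{proof}

\subsection{The general case}
\begin{proof}[Proof of Theorem \ref{criterion}]
By Lemmas \ref{block} and \ref{rank one}, with $\mathcal X=W\cup\{e\}$, statement \eqref{diag} remains true for block diagonal matrices and positive semidefinite block diagonal $M_i$. By Lemma \ref{rank one} with $\mathcal X=T$, it remains to show that $\gamma(F;\cdot,\cdot)$ has index at most one on $\Sym T$ for every $(k-3)$-plane $F$.

Let $F\subset W$. The matrices
$$
X=e\otimes u+u\otimes e=\tfrac12\big((e+u)^2-(e-u)^2\big),\qquad u\in W,
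$$
are odd under $e\mapsto-e$, so they are orthogonal to the block diagonal ones. By \eqref{binet} they satisfy $\gamma(F;X,X)=-\frac12\gamma(F;(e+u)^2,(e-u)^2)\le0$. So Lemma \ref{block} suffices.

Otherwise $F=F_0\oplus\R\xi$, with $F_0\subset W$, $\xi=e+u$ and $u\in W$. Every element of $\Sym T$ is the sum of some $Y\in\Sym W$ and some $\xi\otimes\eta+\eta\otimes\xi$, and the latter lies in the kernel of the form. By \eqref{reflection}, $\gamma(F;Y,Y)$ is a positive constant times $\gamma(F_0;e^2+u^2,Y,Y)$. This has index at most one by the first paragraph.
\end{proof}

\section{The Alexandrov--Fenchel inequality}

\subsection{From the infinitesimal to the global inequality}

\begin{Theorem}\label{global}
For $k\ge3$, every $\mu\in\mathcal C_k$ has the Alexandrov--Fenchel property.
\end{Theorem}
\begin{proof}
We follow \cite{svh}. By continuity we may assume that all $b_p,c_p$ are positive, that \eqref{C1}--\eqref{C3} hold, and that all bodies lie in $\Ksm$ and have positive support functions $h_i$. The polarization is then positive by \eqref{polar} and Lemma \ref{positive}.

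Put $Lf:=\gamma(D^2f,D^2h_3,\dots,D^2h_k)$. By Lemma \ref{positive}, $L$ is elliptic and $Lh_3>0$. By \eqref{polar}, $L$ is symmetric. Thus $\mathcal A:=(h_3/Lh_3)L$ is self-adjoint with respect to the measure $(Lh_3/h_3)\,dv$ and has discrete spectrum. It has the positive eigenfunction $h_3$, so its largest eigenvalue is $1$, and this eigenvalue is simple.

By Theorem \ref{criterion} and Lemma \ref{cs}, at every point
$$
(Lf)^2\ge Lh_3\cdot\gamma(D^2f,D^2f,D^2h_4,\dots,D^2h_k).
$$
Multiply by $h_3/Lh_3$ and integrate. Since \eqref{polar} is symmetric in its arguments, we obtain
$$
\langle\mathcal Af,\mathcal Af\rangle\ge\int_Sh_3\,\gamma(D^2f,D^2f,D^2h_4,\dots,D^2h_k)=\int_Sf\,Lf=\langle f,\mathcal Af\rangle .
$$
So every eigenvalue satisfies $\lambda^2\ge\lambda$, and those other than $1$ are nonpositive. Hence $\mu(f,f,K_3,\dots,K_k)$, which is a positive multiple of $\langle f,\mathcal Af\rangle$, has index one on $C^\infty(S)$. By approximation the same holds on $\mathcal D$.
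\end{proof}

\subsection{Balls as reference bodies}
Let $k\ge2$. By $U(n-1)$-invariance,
$$
\gamma(X,1,\dots,1)=\alpha\tr(X|_W)+\beta\langle Xe,e\rangle
$$
for some constants $\alpha,\beta$. Let $f$ be a spherical harmonic of bidegree $(a,b)$. Then $\tr D^2f=(\Delta_S+2n-1)f$. Differentiating along the circles $e^{\sqrt{-1}t}v$ gives $\langle D^2f\,e,e\rangle=(1-(a-b)^2)f$. Therefore $\gamma(D^2f,1,\dots,1)=\lambda_{a,b}f$, where
\begin{equation}\label{eigen}
\lambda_{a,b}=-\alpha\big((2n-2)(a+b-1)+4ab\big)+\beta\big(1-(a-b)^2\big).
\end{equation}

\begin{Lemma}\label{balls}
Let $\mu\ne0$. Suppose that $k\ge3$ and $\mu\in\mathcal C_k$, or that $k=2$, $b_0>0$ and $c_0=0$. Then $\mu(B)>0$, and the form $\mu(\cdot,\cdot,B,\dots,B)$ on $\mathcal D$ has index one. Its kernel consists of the linear functions.
\end{Lemma}
\begin{proof}
We claim that $\alpha>0$ and $0\le\beta\le(2n-2)\alpha$. This is clear for $k=2$, where $\alpha=b_0$ and $\beta=c_0$. For $k\ge3$ and a coordinate vector $\xi$, the number $\gamma(\xi^2,1,\dots,1)$ is $(k-2)!$ times the sum of $\kl_\gamma$ over the coordinate $(k-1)$-planes containing $\xi$. These values are nonnegative and, by Lemma \ref{positive}, not all zero. Each such plane contains a coordinate vector of $W$, and the claim follows.

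By \eqref{eigen}, $\lambda_{a,b}$ is positive for $a+b=0$, zero for $a+b=1$, and negative for $a+b\ge2$. Now use \eqref{polar}, which extends by continuity to $f_1\in\mathcal D$.
\end{proof}

\subsection{The case of equality}

\begin{Theorem}\label{equality}
Let $\mu$ be as in Lemma \ref{balls}. Let $K_3,\dots,K_k\in\Ksm$ and $K_1,K_2\in\K$, with $\mu(K_2,K_2,K_3,\dots,K_k)>0$. Then equality holds in \eqref{af} if and only if $K_1$ is a translate of $tK_2$ for some $t\ge0$.
\end{Theorem}
\begin{proof}
One direction is clear. Suppose that equality holds, and put $\E:=\mu(\cdot,\cdot,K_3,\dots,K_k)$. With $t:=\E(h_1,h_2)/\E(h_2,h_2)$, the function $f:=h_1-th_2$ satisfies $\E(f,h_2)=\E(f,f)=0$. By Lemma \ref{cs}, $f\in\ker\E$.

If $k\ge3$, we show that $K_3$ may be replaced by $B$. For $C\in\Ksm$ put $\E_C:=\mu(\cdot,\cdot,C,K_4,\dots,K_k)$. Each body in $\Ksm$ has a ball as a summand, and $\mu(B)>0$. Hence $\E_C(h_3,h_3)>0$. Also $\E_C(f,h_3)=\E(f,h_C)=0$, so $\E_C(f,f)\le0$. Write $K_3=\delta B+C$ with $\delta>0$ and $C\in\Ksm$. Then
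$$
0=\E(f,f)=\delta\,\E_B(f,f)+\E_C(f,f),
$$
and both terms are nonpositive. So $\E_B(f,f)=0$, and $f\in\ker\E_B$ by Lemma \ref{cs}.

Repeating this for $K_4,\dots,K_k$, we find that $f$ lies in the kernel of $\mu(\cdot,\cdot,B,\dots,B)$. By Lemma \ref{balls}, $f$ is linear.
\end{proof}

\section{Hermitian quermassintegrals}

\subsection{The Klain function of $\nu_k$}
Put $\iota(x):=\int_0^1(1-w^2)^x\,dw$, so that $(2x+1)\iota(x)=2x\,\iota(x-1)$. For an integer $\eps\ge0$ define
$$
\mu^\eps:=\sum_q\iota(\eps+n-k+q)\,\mu_{k,q}.
$$

\begin{Lemma}\label{klain nu}
The valuation $\nu_k$ is a positive multiple of $\mu^\eps$, where $\eps=\max(0,k-n)$.
\end{Lemma}
\begin{proof}
Let $k\le n$. The first variation of $\vol_k(\pi_EK)$ in the direction $f$ is $\int_{S\cap E}f\det_{E\cap v^\perp}(D^2h_K)$. Average over $E$ and compare with \eqref{polar}. This shows that the polynomial $\gamma(X)$ of $\nu_k$ is a positive multiple of the mean of $\det_{E\cap v^\perp}X$ over the isotropic $k$-planes $E\ni v$. For these planes $E\cap v^\perp\subset W$, so all $c_p$ vanish. This is the recursion satisfied by $a_q=\iota(n-k+q)$.

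For $n<k\le2n-2$, orthogonal complements exchange coisotropic and isotropic subspaces, and preserve the Jacobians of orthogonal projections. Hence $\kl_{\nu_k}(E)=\kl_{\nu_N}(E^\perp)$. The complement of $E^{k,q}$ is of type $E^{N,n-k+q}$, so $a_q$ is proportional to $\iota(q)$. For $k=2n-1$ there is just one coefficient.
\end{proof}

\subsection{The main inequality}

\begin{Theorem}\label{main}
For $n\ge2$ and $2\le k\le2n-1$, the valuation $\nu_k$ has the Alexandrov--Fenchel property, and Theorem \ref{equality} applies to it. If $k\ge3$ then $\nu_k\in\mathcal C_k$.
\end{Theorem}
\begin{proof}
For $y>1$ put
$$
g(y):=\frac{\iota(y-2)}{2y-1},\qquad R(y):=\frac{g(y+1)}{g(y)}=\frac{2y-2}{2y+1}<1 .
$$
Assume $\eps\ge1$ or $k\le n$. By the recursion for $\iota$, the valuation $\mu^\eps$ has
\begin{equation}\label{bc}
b_p=(N+2+2\eps)\,g(l+\eps),\qquad c_p=2\eps\,g(l+\eps).
\end{equation}
The case $k=2$ therefore follows from Lemma \ref{balls}. Let $k\ge3$. We will use the estimate
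\begin{equation}\label{key}
R(y+1)\left(\frac{2m-2}{R(y)}+1\right)<2m\qquad(1\le m\le y,\ y>1).
\end{equation}
Indeed, since $\frac{m-1}{y-1}\le\frac my$, the left hand side is
$$
\frac{2y}{2y+3}\left(2m-1+\frac{3(m-1)}{y-1}\right)\le\frac{2y(2m-1)+6m}{2y+3}<2m .
$$

\emph{The valuations $\mu^\eps$ with $\eps\ge1$ belong to $\mathcal C_k$.} Their $b_p,c_p$ are positive, and \eqref{C1} holds because $R<1$. Put $y:=l+\eps\ge l+1$. For $l\ge1$, condition \eqref{C3} follows from \eqref{key} with $m=l+1$. For $l=0$ it follows from $R<1$. After division by $b_{p+1}c_pc_{p+1}$, condition \eqref{C2} reads
$$
\frac{s-1}s\cdot\frac{R(y+1)}{R(y)}+1-\frac{2-R(y)}{2l}\le2 .
$$
This is true, since for $l\ge1$
$$
\frac{R(y+1)}{R(y)}-1=\frac3{(y-1)(2y+3)}\le\frac3{7l}<\frac{2-R(y)}{2l}.
$$
By Lemma \ref{klain nu}, this settles the case $k>n$.

\emph{If $k\le n$, then $\mu^0+\delta\mu^1\in\mathcal C_k$ for small $\delta>0$.} Now $l\ge2$ for all $p$. By \eqref{bc}, this valuation has $c_p=2\delta g(l+1)$ and $b_p=(N+2)g(l)+O(\delta)$. The conditions involving only $c$ were just checked, and the first half of \eqref{C1} holds for small $\delta$. As $\delta\to0$, the left hand side of \eqref{C2}, divided by $b_{p+1}c_pc_{p+1}$, tends to
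$$
\frac{s-1}s+\frac{R(l+1)}{2l}\left(\frac{2l-2}{R(l)}+1\right).
$$
This is less than $2$, by \eqref{key} with $m=y=l$. Since $\mathcal C_k$ is closed, it contains $\mu^0$, and hence $\nu_k$. Theorems \ref{global} and \ref{equality} complete the proof.
\end{proof}

\subsection{Consequences}

\begin{Corollary}\label{bm}
Let $\mu=\nu_k$, or let $\mu$ be any nonzero element of $\mathcal C_k$.
\begin{enumerate}
\item For all $K,L\in\K$ we have $\mu(K+L)^{1/k}\ge\mu(K)^{1/k}+\mu(L)^{1/k}$. For $K,L\in\Ksm$, equality holds only if they are homothetic.
\item If $K,L\in\Ksm$ and $\gamma(D^2h_K)=\gamma(D^2h_L)$ on $S$, then $L$ is a translate of $K$.
\end{enumerate}
\end{Corollary}
\begin{proof}
We may assume $K,L\in\Ksm$. The numbers $m_i:=\mu(K[k-i],L[i])$ are positive and log-concave in $i$. Hence $m_i\ge m_0^{1-i/k}m_k^{i/k}$, and summing against $\binom ki$ gives the inequality in (1). Equality forces the $m_i$ to form a geometric progression, and then Theorem \ref{equality} applies.

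In (2), formula \eqref{polar} gives $m_1=m_k$ and $m_{k-1}=m_0$. Thus $m_1m_{k-1}=m_0m_k$, and the $m_i$ again form a geometric progression, now with ratio $1$.
\end{proof}

For $\mu=\nu_k$ with $k\le n$, part (2) says that a smooth body is determined up to translation by the following function of $v\in S$: the mean, over the isotropic $k$-planes $E\ni v$, of the reciprocal Gauss curvature of $\pi_EK$ at the normal $v$.

\begin{Corollary}\label{chain}
For $1\le j<k\le n$ and $K\in\K$,
$$
\left(\frac{\nu_k(K)}{\omega_k}\right)^{1/k}\le\left(\frac{\nu_j(K)}{\omega_j}\right)^{1/j}.
$$
If $\dim K\ge j$, equality holds if and only if $K$ is a ball.
\end{Corollary}
\begin{proof}
Subspaces of isotropic subspaces are isotropic. So Kubota's formula, applied in each $E\in\Gr_{k,0}$, gives
$$
m_i:=\nu_k(K[i],B[k-i])/\omega_k=\nu_i(K)/\omega_i,\qquad m_0=1.
$$
The $\nu_i$ are monotone and have positive Klain functions, so $m_i>0$ exactly when $\dim K\ge i$. If $m_k>0$, the inequality follows from log-concavity; otherwise it is trivial. If equality holds and $m_j>0$, then the $m_i$ form a geometric progression. In particular $\nu_2(K,B)^2=\nu_2(K)\nu_2(B)$, and $K$ is a ball by Theorem \ref{equality}.
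\end{proof}

\subsection{Limits of validity}
For $k\le n$, the valuation $\nu_k$ lies on the boundary of the set where \eqref{af} holds. Indeed, for small $\delta>0$ the valuation $\nu_k-\delta\mu_k$ has $\beta<0<\lambda_{0,0}$. By \eqref{eigen}, $\lambda_{a,0}>0$ for large $a$. So \eqref{af} fails when $K_1$ is a small perturbation of $B$ by the real part of such a harmonic and the other bodies are $B$.

At the opposite end of the range of $q$, the inequality fails outright. For $q=1$ this goes back to \cite{aw}.

\begin{Proposition}\label{complex}
For $1\le q\le n-1$, the valuation $\nu_{2q,q}$ does not satisfy \eqref{af}.
\end{Proposition}
\begin{proof}
Write $\C^n=\C^{q-1}\oplus V$, where $\dim_\C V\ge2$. Let $K_3,\dots,K_{2q}$ be segments spanning $\C^{q-1}$, and let $K_1,K_2\subset V$. For almost every complex $q$-plane $E$, the intersection $\ell:=E\cap V$ is a complex line. The mixed volume of the $\pi_EK_i$ is then the mixed area of $\pi_\ell K_1$ and $\pi_\ell K_2$, times a positive factor depending only on $E$.

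By $U(V)$-invariance, $\nu_{2q,q}(K_1,\dots,K_{2q})$ is a positive constant times the mean of this mixed area over all complex lines $\ell\subset V$. If $K_1,K_2$ are invariant under multiplication by unit complex numbers, their projections are discs, and this mean is proportional to $\int_{S\cap V}h_1h_2$. For a ball and a polydisc, the Cauchy--Schwarz inequality is strict, which contradicts \eqref{af}.
\end{proof}

\end{document}
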